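# Long-time asymptotics for the focusing nonlinear Schrödinger equation with nonzero boundary conditions and a discrete spectrum: a proof with one deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biondini, Li and Mantzavinos described the long-time behavior of the focusing nonlinear Schrödinger (NLS) equation on a nonzero background with one conjugate pair of eigenvalues, and found four regimes of soliton transmission, trapping and wake formation. Here all four regimes are derived from one formula with error $O(t^{-1/2})$. The proof uses one deformation, one dominant problem and one error estimate. The classification of the regimes, previously supported by numerics, is also proved. Some of the original formulae need correction. In particular, in the two mixed regimes the norming constant acquires an explicit factor, and for rapidly decaying data neither the soliton nor the wake of those regimes appears.

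## 1. Introduction

The subject of this paper is the behavior as $t\to\infty$ of solutions of the initial value problem

$$iq_t+q_{xx}+2(|q|^2-q_o^2)q=0,\qquad q(x,0)=f(x),\qquad \lim_{x\to\pm\infty}q=q_\pm, \tag{1.1}$$

where $|q_\pm|=q_o>0$. By scaling we take $q_o=1$. Our hypotheses cover the usual class of data,

$$e^{\pm x}(f-q_\pm)\in L^1(\mathbb R_\pm). \tag{1.2}$$

Equation (1.1) has a Lax pair [ZS], whose spatial half is

$$\Psi_x=\begin{pmatrix}ik&q\\-\bar q&-ik\end{pmatrix}\Psi .$$

Biondini and Kovačič [BK] developed the inverse scattering transform for (1.1). Biondini and Mantzavinos [BM] then treated data without eigenvalues by the Deift–Zhou method [DZ], drawing on [BV, BKS]. They found plane waves for $|x|>4\sqrt2\,t$ and a modulated elliptic wave in between. Recent work, also without eigenvalues, covers the transition between these regions [ZGW] and the coupled equation [ZGXJ].

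The closest earlier work is that of Biondini, Li and Mantzavinos [BLM], announced in [BLM18], which allows one pair of eigenvalues. Its proof splits each of four regimes into ranges of $x/t$ and uses up to seven successive deformations in a range. Growing residues need a further transformation, taken from [DKKZ], and the wake needs a separate analysis. The error estimates are imported from [BM], and the division into regimes rests on a numerical study of level curves.

Two observations remove the case analysis.

1. The fully deformed matrix can be written down at once from three vectors related by $w=u+rv$.
2. The linear system that accounts for the poles has determinant $|1+\mathcal A\rho|^2+|\mathcal B\rho|^2$, where $\rho$ is the residue coefficient. Its solution is bounded uniformly in $\rho\in\mathbb C\cup\{\infty\}$, so decaying, oscillating and growing residues need no separate treatment.

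The level curves are then controlled by Rolle's theorem and Descartes' rule of signs.

The phase $h$, the functions $\delta$ and $g$, the lenses and the theta-function model go back to [BM]. The rational ansatz for the poles is that of [BLM]. Poles are kept in the outer model in [BJM], and the second observation is a counterpart of the boundedness of Darboux transformations, which are used for long-time asymptotics in [DP]. No asymptotic result of these papers is assumed. We quote only direct scattering theory, classical facts on elliptic functions and Cauchy integrals, and the two special-function models in the Appendix.

**Theorems 2.1–2.4 of [BLM] cannot be proved verbatim, because some of their assertions are incorrect.** We prove them with the corrections listed in Remark 2.2, in all four regimes and with the same error term.

## 2. Overview of Results

**Definitions and notation.**

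- We write $\bar a(k)=\overline{a(\bar k)}$ for functions, and $D^*$ for the mirror image of a set $D$ in $\mathbb R$. Cuts are oriented upwards, and $+$ denotes the left side of a contour. Let $B=i[-1,1]$ and $\Sigma=\mathbb R\cup B$, and let $\lambda=(k^2+1)^{1/2}\sim k$ be cut along $B$. Put
$$\xi=x/t,\quad \theta=\lambda(\xi-2k),\quad v_o=-4\sqrt2,\quad \mathcal S=\{k\notin B:|\operatorname{Im}\lambda|<\tfrac12\}.$$

- The scattering coefficients $a,b$, the reflection coefficient $r=-b/\bar a$ and the norming constant $C_p\neq0$ are recalled in Section 3. We assume the following.

  **(H1)** As in [BLM], $q$ is a global solution to which the inverse scattering transform applies.

  **(H2)** The function $a$ has exactly one zero $p$ in $\mathbb C^-\setminus B$. It is simple and lies in the open third quadrant. Near $\Sigma$, $a$ is bounded away from zero.

  **(H3)** The function $b$ extends analytically to $\mathcal S$, is bounded at infinity there, and is continuous up to both sides of $B\setminus\{\pm i\}$. The function $r$ is bounded near $i$.

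  By Lemma 3.1, (H3) follows from (1.2) and (H2).

- For $v_o<\xi<0$, the point $\alpha=\alpha_{\rm re}+i\alpha_{\rm im}$ of the second quadrant solves the modulation equations [EGKK]
$$\frac\xi2=2\alpha_{\rm re}+\frac{1-\alpha_{\rm im}^2}{\alpha_{\rm re}},\quad m^2=\frac{4\alpha_{\rm im}}{|\alpha+i|^2},\quad |\alpha-i|^2K(m)=(1+\alpha_{\rm re}^2-\alpha_{\rm im}^2)E(m). \tag{2.1}$$
Put $k_o=\xi/4-\alpha_{\rm re}$ and
$$\gamma=[(k^2+1)(k-\alpha)(k-\bar\alpha)]^{1/2}\sim k^2,\qquad h=-4\int_i^k\frac{(s-k_o)(s-\alpha)(s-\bar\alpha)}{\gamma(s)}\,ds.$$
The last equation in (2.1) is the Legendre form of $\oint_\beta dh=0$, where $\beta$ encircles $B$ anticlockwise [BM]. The cuts are $B$ and the *band* $\widetilde B$, which is the arc of $\operatorname{Im}h=0$ from $\bar\alpha$ through $k_o$ to $\alpha$ (Lemma 4.2). Set $\Omega=2h(\alpha)$ and $G_\infty=\lim_{k\to\infty}(h-\theta)$.

- For $\xi\le v_o$, put $\gamma=\lambda$, $h=\theta$, $\widetilde B=\emptyset$, $\Omega=G_\infty=0$ and $k_o=\frac18(\xi-\sqrt{\xi^2-32})$.

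- The curves $\operatorname{Im}h=0$ cut the second quadrant into three domains (Section 4). We have $\operatorname{Im}h<0$ in the top domain $\mathcal T_\xi$. We have $\operatorname{Im}h>0$ in the unbounded left domain $\mathcal L_\xi$ and in the bounded inner domain $\mathcal I_\xi$, which borders $B$. The regions of [BLM] are given by
$$D_1^*=\mathcal L_{v_o},\qquad D_2^*=\mathcal T_{v_o},\qquad D_3^*=\mathcal I_{v_o}.$$
The trace of $\bar\alpha$ divides $D_2$ into an unbounded part $D_2^+$ and a bounded part $D_2^-$. We assume that $p$ lies in one of these four regions. Let $v_s$ be the root of $\operatorname{Im}\theta(\xi,p)=0$.

- We call $\xi<0$ *admissible* if $\xi\ne v_o$ and $b$ has no zero on the closed upper half of $\widetilde B$. If $\bar p\in\widetilde B$, we indent the cut slightly to the right of $p$ and $\bar p$, and all functions below refer to the indented cut.

- For a Schwarz-symmetric function $\psi$ on the cuts, let
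$$g[\psi](k)=\frac{\gamma(k)}{2\pi i}\int_{B\cup\widetilde B}\frac{\psi(s)+\omega[\psi]\mathbf 1_{\widetilde B}(s)}{\gamma_+(s)(s-k)}\,ds,\qquad \omega[\psi]=-\frac{\int_{B\cup\widetilde B}\psi\,ds/\gamma_+}{\int_{\widetilde B}ds/\gamma_+},$$
with $\omega[\psi]=0$ if $\widetilde B=\emptyset$. Then $g[\psi]$ is Schwarz-symmetric, its boundary values add up to $\psi+\omega[\psi]\mathbf 1_{\widetilde B}$, and $\omega[\psi]$ and $g[\psi](\infty)$ are real. Put
$$\ln\delta(k)=\frac1{2\pi i}\int_{-\infty}^{k_o}\frac{\ln(1+|r(s)|^2)}{s-k}\,ds,\qquad n(k)=\frac{k-\bar p}{k-p}.$$
Let $g,\omega,g_\infty$ correspond to the symmetric function equal to $-2i\ln\delta$ on $B$ and to $-2i\ln\delta+i\ln r$ on the upper half of $\widetilde B$. Let $\widetilde g,\widetilde\omega,\widetilde g_\infty$ correspond to $2i\ln n$. Logarithms are continuous along each arc. Finally,
$$F=\delta e^{-ig},\quad \chi=\Omega t-\omega,\quad \varphi=g_\infty-G_\infty t,\quad \rho_p=\frac{C_pF(p)^2}{a'(p)}e^{2ih(p)t}. \tag{2.2}$$

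- For $v_o<\xi<0$, let $m'=\sqrt{1-m^2}$, $\tau=iK(m')/K(m)$ and
$$\nu(k)=\int_i^k\frac{ds}\gamma\Big/\oint_\beta\frac{ds}\gamma,\qquad \eta=\left[\frac{(k-i)(k-\alpha)}{(k+i)(k-\bar\alpha)}\right]^{1/4},\qquad \eta(\infty)=1,$$
$$\vartheta(z)=\sum_{\ell\in\mathbb Z}(-1)^\ell e^{i\pi\tau\ell^2+2\pi i\ell z},\quad \Delta=\frac{\chi-\arg q_-}{2\pi}-\frac14,\quad H(z)=\frac{\vartheta(0)\vartheta(z-\Delta)}{\vartheta(\Delta)\vartheta(z)}.$$
With $\nu_\infty=\nu(\infty)$, define
$$W=\frac12\begin{pmatrix}(\eta+\eta^{-1})H(\nu-\nu_\infty)&-q_-(\eta-\eta^{-1})H(-\nu-\nu_\infty)\\-\bar q_-(\eta-\eta^{-1})H(\nu+\nu_\infty)&(\eta+\eta^{-1})H(-\nu+\nu_\infty)\end{pmatrix}. \tag{2.3}$$
For $\xi<v_o$, use (2.3) with $H\equiv1$ and $\eta=[(k-i)/(k+i)]^{1/4}$. The background $Q(\chi)=-2i\lim_{k\to\infty}kW_{12}$ is
$$Q=q_-\quad(\xi<v_o),\qquad Q(\chi)=q_-(1+\alpha_{\rm im})\frac{\vartheta(0)\vartheta(\Delta+2\nu_\infty)}{\vartheta(\Delta)\vartheta(2\nu_\infty)}\quad(\xi>v_o).$$

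- Let $W_1,W_2$ be the columns of $W$. Put $\mathcal A=\det(W_1'(p),W_1(p))$ and $\mathcal B=-|W_1(p)|^2/(p-\bar p)$. The soliton term is
$$Q_s(\chi,\rho)=-2i\,\frac{\rho(1+\bar{\mathcal A}\bar\rho)W_{11}(p)^2+2\mathcal B|\rho|^2W_{11}(p)W_{12}(\bar p)+\bar\rho(1+\mathcal A\rho)W_{12}(\bar p)^2}{|1+\mathcal A\rho|^2+|\mathcal B\rho|^2}, \tag{2.4}$$
extended to $\rho=\infty$ by continuity.

- If $p\in\mathcal S$, let $\epsilon=1-\bar b(p)/C_p$. Define
$$\epsilon_\xi=\begin{cases}1,&\bar p\notin\operatorname{cl}\mathcal I_\xi,\\ \epsilon,&\bar p\in\operatorname{cl}\mathcal I_\xi\setminus\widetilde B,\\ 1-1/\epsilon,&\bar p\in\widetilde B.\end{cases} \tag{2.5}$$
Here $\widetilde B$ is the band before indentation, and the last value is $\infty$ if $\epsilon=0$.

**The four interaction outcomes.** The regime is decided by the domains that $\bar p$ visits.

**Theorem 2.1 (Velocities).** *For every $\xi<0$ we have $\operatorname{cl}\mathcal I_\xi\subset\mathcal S\cup B$. As $\xi$ increases from $-\infty$ to $0$, the point $\bar p$ changes domain as follows.*

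| Region | First change | Second change |
|---|---|---|
| $D_1$ (transmission) | $\mathcal T\to\mathcal L$ at $v_s<v_o$ | none |
| $D_2^+$ (trap) | $\mathcal T\to\mathcal L$ at some $\widetilde v_s\in(v_o,0)$ | none |
| $D_2^-$ (trap/wake) | $\mathcal T\to\mathcal I$ at some $\widetilde v_s\in(v_o,0)$ | $\mathcal I\to\mathcal L$ at some $v_w\in(\widetilde v_s,0)$ |
| $D_3$ (transmission/wake) | $\mathcal T\to\mathcal I$ at $v_s<v_o$ | $\mathcal I\to\mathcal L$ at some $v_w\in(v_o,0)$ |

*These velocities are the only negative roots of $\operatorname{Im}h(\xi,p)=0$, and $\bar p\in\widetilde B$ exactly when $\xi=v_w$.*

**Long-time asymptotic results.** Assume (H1)–(H3), fix an admissible $\xi$, and let $t\to\infty$ with $x=\xi t$.

**Theorem 2.2 (One formula for all regimes).**
$$q(x,t)=e^{2i\varphi}\big[Q(\chi)+Q_s(\chi,\epsilon_\xi\rho_p)\big]+O(t^{-1/2}). \tag{2.6}$$

Denote the unshifted and shifted backgrounds by
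$$q_{\rm bg}=e^{2i\varphi}Q(\chi),\qquad \widetilde q_{\rm bg}=e^{2i(\varphi+\widetilde g_\infty)}Q(\chi-\widetilde\omega).$$
They are modulated elliptic waves for $\xi>v_o$. For $\xi<v_o$ they are the plane waves
$$q_{\rm bg}=q_-e^{2ig_\infty},\qquad \widetilde q_{\rm bg}=q_{\rm bg}\,e^{4i\arg[p+\lambda(p)]}. \tag{2.7}$$
Let $v_*$ be the velocity of the first change in Theorem 2.1, that is, $v_s$ or $\widetilde v_s$.

**Theorem 2.3 (Transmission and trap regimes).** *Let $p\in D_1\cup D_2^+$. Up to $O(t^{-1/2})$, the solution equals*

1. *$q_{\rm bg}$ if $\xi<v_*$;*
2. *$q_{\rm bg}+e^{2i\varphi}Q_s(\chi,\rho_p)$ if $\xi=v_*$;*
3. *$\widetilde q_{\rm bg}$ if $v_*<\xi<0$.*

**Theorem 2.4 (Mixed regimes).** *Let $p\in D_2^-\cup D_3$. If $\epsilon\neq0$, then up to $O(t^{-1/2})$ the solution equals*

1. *$q_{\rm bg}$ if $\xi<v_*$;*
2. *$q_{\rm bg}+e^{2i\varphi}Q_s(\chi,\epsilon\rho_p)$ if $\xi=v_*$ (soliton);*
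3. *$\widetilde q_{\rm bg}$ if $v_*<\xi<0$ and $\xi\ne v_w$;*
4. *$q_{\rm bg}+e^{2i\varphi}Q_s(\chi,(1-1/\epsilon)\rho_p)$ if $\xi=v_w$ (wake).*

*If $\epsilon=0$, which is always the case under (1.2), then up to $O(t^{-1/2})$ the solution equals $q_{\rm bg}$ for $\xi<v_w$ and $\widetilde q_{\rm bg}$ for $v_w\le\xi<0$.*

**Remark 2.1 (Notation of [BLM]).** We have $\vartheta(z)=\Theta(z+\frac12)$ and $\Delta=\Omega t/2\pi-X_o$. Thus $q_{\rm bg}$ corresponds to $q_{\rm pw}$, $q_{\rm mew}$ or $q_{{\rm mew},w}$, and $e^{2i\varphi}Q_s$ to $q_p$ or $q_w$. For $\xi<v_o$ we have $W_{11}(p)=\Lambda_1/2$, $W_{12}(\bar p)=q_-\Lambda_2/2$ and $\mathcal A=i\bar q_-/(2p^2+2)$, while our $\mathcal B$ has the opposite sign to theirs. Dividing the numerator and denominator of (2.4) by $2|\rho|$ gives their $q_s$.

**Remark 2.2 (Corrections).** Our statements differ from those in the April 2020 version of [BLM] in four ways. Section 6.2 explains (b)–(d).

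- **(a)** Two hypotheses used tacitly there are made explicit: $a\neq0$ on $\Sigma$, and $b\ne0$ on the band, where both $1/r$ and $\ln r$ are used. Unless $b\equiv0$, the second excludes at most countably many rays, by Section 4.
- **(b)** The factor $\epsilon_\xi$ is missing there. This affects only the mixed regimes.
- **(c)** For $\xi>v_o$, the definition of $\widetilde\omega$ should contain no $\ln r$, and the phase shift $2\widetilde g_\infty$ is in general not $4\arg[p+\lambda(p)]$.
- **(d)** The closed form of $\Omega$ needs a minus sign, and $p,\bar p$ are interchanged in the printed $q_w$.

**Structure of the paper.** Section 3 recalls the scattering theory. Theorem 2.1 is proved in Section 4 and Theorem 2.2 in Section 5. Section 6 deduces Theorems 2.3 and 2.4, and Section 7 concludes.

## 3. The Riemann–Hilbert Problem and Outline of the Asymptotic Analysis

The Jost solutions of the Lax pair are normalized by
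$$\Psi_\pm\sim\begin{pmatrix}1&i(\lambda-k)/\bar q_\pm\\ i(\lambda-k)/q_\pm&1\end{pmatrix}e^{i\theta t\sigma_3},\qquad x\to\pm\infty.$$
Their determinant is $d=2\lambda/(\lambda+k)$, so $\Phi_\pm=d^{-1/2}\Psi_\pm$ are unimodular. Hypothesis (H1) means that the following standard properties hold [BK], [BM, §2].

**(J1)** On $\mathbb R$ and on each side of $B$,
$$\Phi_+=\Phi_-\begin{pmatrix}\bar a&\bar b\\-b&a\end{pmatrix},\qquad a\bar a+b\bar b=1,$$
with $a,b$ independent of $x,t$. Both matrices $\Phi_\pm$ have the symmetry
$$\Phi(k)=\sigma_2\overline{\Phi(\bar k)}\sigma_2. \tag{3.1}$$
Across $B$, the matrix $\Phi_-$ has the jump $V_B=\begin{pmatrix}0&-iq_-\\-i\bar q_-&0\end{pmatrix}$.

**(J2)** The columns $\Phi_{+1},\Phi_{-2}$ and the function $\bar a$ are analytic in $\mathbb C^+\setminus B$ and continuous up to its boundary away from $i$. The columns are $O(|k-i|^{-1/4})$ at $i$. At the eigenvalue, $\Phi_{+2}(p)=C_p\Phi_{-1}(p)$, and hence $\Phi_{+1}(\bar p)=-\bar C_p\Phi_{-2}(\bar p)$.

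**(J3)** As $k\to\infty$ in the closed upper half-plane, $\bar a\to1$ and $M=(\Phi_{+1}/\bar a,\Phi_{-2})e^{-i\theta t\sigma_3}=I+O(1/k)$. Also $r=O(1/k)$ on $\mathbb R$, and $q=-2i\lim_{k\to i\infty}kM_{12}$.

In the upper half-plane define
$$w=\Phi_{+1}/\bar a,\qquad v=\Phi_{-2},\qquad u=w-rv. \tag{3.2}$$
By (H3), $u$ is meromorphic in $\mathcal S\cap\mathbb C^+$ and is $O(|k-i|^{-1/4})$ at $i$. By (J1), its boundary values on $\Sigma$ are $\Phi_{-1}$.

**Lemma 3.1.** *Assume (1.2) and (H2). Then (H3) holds, and $\epsilon=0$ if $p\in\mathcal S$.*

*Proof.* Take $t=0$. On the half-lines $\mathbb R_\pm$, the Volterra equations for the columns of $\Psi_\pm e^{-i\lambda x\sigma_3}$ have kernels bounded by $Ce^{|y|}|f(y)-q_\pm|$, uniformly for $k\in\mathcal S$. So at $x=0$ all four columns are bounded and analytic in $\mathcal S$, continuous up to $B$, and analytic in $\lambda$ near $k=i$. This gives the claims about $b=\det(\Psi_{+1},\Psi_{-1})/d$.

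At $k=i$ the two normalizing columns are proportional, so $\Psi_{-1}=\bar q_-\Psi_{-2}+O(\lambda)$. Hence $b=\bar q_-\bar a+O(1)$, and $r$ is bounded near $i$. Finally, $\Psi_{+2}=\bar b\Psi_{-1}+a\Psi_{-2}$ holds throughout $\mathcal S$. At $k=p$ it gives $C_p=\bar b(p)$. ∎

**Outline.** In each of five regions we choose two columns built from $u,v,w$, so that every jump is constant or decays. The poles stay in place. We then divide by an explicit matrix with the same constant jumps and the same poles.

## 4. The Sign Structure: Proof of Theorem 2.1

### 4.1. The range $\xi\le v_o$

Write $k+\lambda=Re^{i\phi}$ and $\sigma=R-1/R>0$. Then
$$\operatorname{Im}\lambda=\tfrac12\sigma\sin\phi,\qquad \operatorname{Im}\theta=\operatorname{Im}\lambda\cdot[\xi-2(\sigma+2/\sigma)\cos\phi].$$
In the second quadrant, $\pi/2<\phi<\pi$, the bracket vanishes for one $\sigma<\sqrt2$ and one $\sigma>\sqrt2$. These two curves separate $\mathcal I_\xi$, $\mathcal T_\xi$ and $\mathcal L_\xi$, in order of increasing $\sigma$. The outer curve meets $\mathbb R$ at $k_o$. In the first quadrant $\operatorname{Im}\theta<0$.

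At $\bar p$ the bracket equals $\xi-v_s$, which gives the table in this range. In $\mathcal I_\xi$ we have $4|\cos\phi|/\sigma\ge(\sigma+2/\sigma)|\cos\phi|\ge2\sqrt2$. Hence $\operatorname{Im}\lambda\le\sqrt2/4<\frac12$ there.

### 4.2. The range $v_o<\xi<0$

Until the band has been found, use the segment $[\bar\alpha,\alpha]$ as the second cut. Put
$$s=k-\alpha_{\rm re}/2,\qquad D=1+\alpha_{\rm re}^2-\alpha_{\rm im}^2,\qquad \mu=\xi-2\alpha_{\rm re}=2D/\alpha_{\rm re}.$$
Then $\Pi:=\gamma^2=s^4+A_2s^2+A_1s+A_0$, where
$$A_2=1+\alpha_{\rm im}^2-\tfrac12\alpha_{\rm re}^2,\qquad A_1=-\alpha_{\rm re}(1-\alpha_{\rm im}^2).$$
Let $S=s^2+c$, with $c=\alpha_{\rm im}^2-\frac14\alpha_{\rm re}^2-2\alpha_{\rm re}^2\alpha_{\rm im}^2/D$. Substitution gives $\mu S(\alpha)=\Pi'(\alpha)$. Comparing the two leading coefficients then gives $\mu S-\Pi'=-4(k-k_o)(k-\alpha)(k-\bar\alpha)$. Therefore
$$h=\mu P-2\gamma,\qquad P=\int_i^k\frac{S}{\gamma}\,dk,\qquad P'=1+O(k^{-2}). \tag{4.1}$$

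Thus $dh$ has no residue at infinity. Since $\oint_\beta dh=0$, its periods around both cuts vanish. It follows that $h$ is single-valued and Schwarz-symmetric, that $\Omega$ and $G_\infty$ are real, and that
$$h_++h_-=0\ \text{ on }B,\qquad h_++h_-=\Omega\ \text{ on the second cut}. \tag{4.2}$$
In particular, $|\operatorname{Im}h|$ is continuous, subharmonic and independent of the position of the second cut.

**Lemma 4.1.** *Equations (2.1) define a smooth simple arc $\alpha(\xi)$ from $-1/\sqrt2$ to $i$, with $|\alpha|<1$. Moreover $\partial_\xi h=P$.*

*Proof.* The last two equations in (2.1) are equivalent to
$$\alpha_{\rm im}=\frac{1+m'^2-2m'^2K/E}{m^2},\qquad \alpha_{\rm re}^2=\frac{4\alpha_{\rm im}}{m^2}-(1+\alpha_{\rm im})^2.$$
The ratio $E/K$ is the mean of $\frac12(\operatorname{dn}^2+m'^2\operatorname{dn}^{-2})$, so $m'<E/K<\frac12(1+m'^2)$. These two inequalities give $\alpha_{\rm re}^2>0$ and $|\alpha|<1$, respectively. As $m\to0$ we have $\alpha_{\rm im}\sim3m^2/8$, so $\alpha\to-1/\sqrt2$ and $\xi\to v_o$. As $m\to1$ we have $1-\alpha_{\rm im}=O(m'^2|\ln m'|)$ and $\alpha_{\rm re}\sim-2m'$, so $\alpha\to i$ and $\xi\to0$.

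Next we use a standard argument from modulation theory. The function $\gamma\,\partial_mh'$ is a polynomial, and $\partial_mh'=\xi'(m)+O(k^{-2})$. So $\partial_m\,dh-\xi'(m)\,dP$ is a multiple of $dk/\gamma$ with zero $\beta$-period, and it vanishes. If $\xi'(m)=0$, then $\partial_mh'=0$, which forces $\alpha'(m)=0$. This is impossible, because $m$ is a smooth function of $\alpha$. Hence $m\mapsto\xi$ is a diffeomorphism onto $(v_o,0)$, and $\partial_\xi h=P$. ∎

Since $|\alpha|<1$, we have $D>2\alpha_{\rm re}^2$, and consequently
$$\mu<0,\qquad k_o<0,\qquad A_1>0,\qquad A_2\pm2c>0. \tag{4.3}$$

**Lemma 4.2.** *The zero set of $\operatorname{Im}h$ in $\mathbb C^+$ consists of three arms joining $\alpha$ to $k_o$, to $i$ and to $\infty$. Apart from their ends, they lie in the open second quadrant.*

*Proof.* By the local form of $h$, three zero arcs leave $\alpha$, one leaves $i$, and one enters $\mathbb C^+$ from $k_o$. None enters from another real point, and there are no other critical points. Since $h'=-4k+O(1)$ uniformly in $\xi$, exactly one arc lies outside a fixed large disk. The maximum principle excludes closed loops. So the three arcs from $\alpha$ end at the three available ends, and there are no other arcs.

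On $k=iy$, $y>0$, we have $\partial_y\operatorname{Im}h=\operatorname{Re}h'$. The argument of $-\lambda h'$ is
$$\arg(k-k_o)+\tfrac12\arg(k-\alpha)+\tfrac12\arg(k-\bar\alpha),$$
which increases strictly from $0$ to $\pi$. Hence $\operatorname{Re}h'$ vanishes at most once for $y<1$, where $\lambda$ is real, and never for $y>1$, where $\lambda$ is imaginary. As $\operatorname{Im}h=0$ at $y=0$ and $y=1$, Rolle's theorem excludes any further zero. ∎

This defines $\widetilde B$ and the domains $\mathcal L_\xi,\mathcal T_\xi,\mathcal I_\xi$, and shows that $\mathcal I_\xi$ is bounded uniformly in $\xi$. From now on the second cut is $\widetilde B$. The signs stated in Section 2 follow from $h\sim-2k^2$, since $\operatorname{Im}h$ changes sign across the two arms that are not cuts. In the first quadrant $\operatorname{Im}h<0$.

**Lemma 4.3.** *On the three open arms, $\partial_\xi\operatorname{Im}h\ne0$. On the two that bound $\mathcal T_\xi$, it is positive.*

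*Proof.* On the arms, (4.1) gives $\partial_\xi\operatorname{Im}h=2\operatorname{Im}\gamma/\mu$. So we must show that they avoid $\Gamma=\{k\in\mathbb C^+:\Pi(k)\ge0\}$.

Write $s=X+iY$. In $\mathbb C^+$, the polynomial $\Pi$ is real exactly where
$$Y^2=X^2+\frac{A_2}2+\frac{A_1}{4X}.$$
This consists of a graph over $X>0$ through $i$ and a graph over $X<X_*$ through $\alpha$, where $X_*<0$ is the real root of $4X^3+2A_2X+A_1$. On both graphs
$$\Pi'=-8XY^2+iY(8X^2-A_1/X)\ne0,$$
so $\Pi$ is monotone, and $\Pi\to-\infty$ as $|X|\to\infty$. Hence $\Gamma$ consists of an arc $\Gamma_i$ from $i$ to $\infty$, on which $X>0$, and an arc $\Gamma_\alpha$ from $\alpha$ to $\mathbb R$, on which $X<0$.

Along these arcs $\gamma$ is a real parameter, and $dh/d\gamma=2\mu S/\Pi'-2$. So the critical points of $\operatorname{Im}h$ along them are the zeros of
$$\operatorname{Im}(\Pi'\,\overline S)=\frac Y{X^2}\Big[16X^6+4(A_2+2c)X^4+2A_1X^3+\tfrac12A_1(A_2-2c)X+\tfrac14A_1^2\Big].$$
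By (4.3) and Descartes' rule, the bracket has no positive root and at most two negative roots. One negative root corresponds to $\alpha$, since $\Pi'(\alpha)=\mu S(\alpha)$. Thus $\operatorname{Im}h$ is strictly monotone on $\Gamma_i$, starting from $0$. On $\Gamma_\alpha$ it vanishes at both ends and has at most one interior critical point. It therefore has no interior zero on either arc, which proves the first claim.

On the unbounded arm $\operatorname{Re}k\to\xi/4$, so $X\to\mu/4<0$ and $\operatorname{Im}\gamma=2XY+O(1)<0$. The arc $\Gamma_\alpha$ reaches $\mathbb R$ without meeting an arm, so it does not enter $\mathcal T_\xi$. Hence $\operatorname{Im}\gamma$ has one sign in $\mathcal T_\xi$ near $\alpha$, and it is also negative on the arm to $i$. Since $\mu<0$, the second claim follows. ∎

*Proof of Theorem 2.1.* A point of the second quadrant lies in $\mathcal L_\xi$, $\mathcal T_\xi$ or $\mathcal I_\xi$ according as a zero-free path in that quadrant joins it to a distant point of the ray $\arg k=3\pi/4$, to $2i$, or to $i/2$. This is stable under small changes of $(\xi,k)$.

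By Lemma 4.1, $|\operatorname{Im}h|$ tends to $|\operatorname{Im}\theta(v_o,k)|$ as $\xi\to v_o$ and to $|\operatorname{Im}2k^2|$ as $\xi\to0$, uniformly on such paths. So points of $D_1^*,D_2^*,D_3^*$ start in $\mathcal L,\mathcal T,\mathcal I$ respectively, and every point ends in $\mathcal L$.

Let $\mathcal C$ be the trace of $\alpha$. By Lemma 4.3, a point off $\mathcal C$ changes domain whenever it meets an arm, and it can leave $\mathcal T$ but never enter it. By continuity, the band is always crossed in the same direction. That direction is $\mathcal I\to\mathcal L$, because points of $D_3^*$ must reach $\mathcal L$. The only possible changes are therefore
$$\mathcal T\to\mathcal L,\qquad\mathcal T\to\mathcal I,\qquad\mathcal I\to\mathcal L.$$

Since $\mathcal C$ is nowhere dense, $\operatorname{cl}\mathcal T_\xi$ decreases with $\xi$, and $\mathcal T_\xi\subset D_2^*$. The point $\alpha(\xi)$ lies in $\operatorname{cl}\mathcal T_{\xi'}$ for all $\xi'\in(v_o,\xi)$, and by Lemma 4.3 it cannot lie on an arm for all these $\xi'$. Thus $\mathcal C\subset D_2^*$, and $\mathcal C$ cuts $D_2^*$ into two domains. This proves the rows for $D_1$ and $D_3$.

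A point of $D_2^*\setminus\mathcal C$ follows either $\mathcal T\to\mathcal L$ or $\mathcal T\to\mathcal I\to\mathcal L$, and both are open conditions by Lemma 4.3. The first holds for distant points, because $\mathcal I_\xi$ is uniformly bounded. The second holds near any interior point of an arm to $i$. So the first holds on $(D_2^+)^*$ and the second on $(D_2^-)^*$.

Finally, $\mathcal I_\xi$ lies in the region enclosed by $\mathcal C$, $[0,i]$ and $[-1/\sqrt2,0]$. Hence $|k|<1$ on $\operatorname{cl}\mathcal I_\xi\setminus\{i\}$. There $\operatorname{Re}\lambda^2>\frac12|\lambda|^4$, so
$$2(\operatorname{Im}\lambda)^2=|\lambda|^2-\operatorname{Re}\lambda^2<|\lambda|^2-\tfrac12|\lambda|^4\le\tfrac12.\qquad∎$$

## 5. The Asymptotic Formula: Proof of Theorem 2.2

Fix an admissible $\xi$. If $\xi<v_o$, omit everything that refers to the band, its lens or $\alpha$.

### 5.1. The deformation

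Choose the following contours in $\mathcal S\cap\mathbb C^+$, avoiding $\bar p$.

- $L_1$ runs in $\mathcal L_\xi$ from $-\infty$ to $k_o$, just above $\mathbb R$.
- $L_2$ runs in $\{\operatorname{Im}h<0\}$ from $\alpha$ (from $k_o$ if $\xi<v_o$) to $+\infty$. It follows the lower boundary of $\mathcal T_\xi$, passes above $i$, and then follows $B$ and $\mathbb R_+$.
- $L_{\rm l}\subset\mathcal L_\xi$ and $L_{\rm r}\subset\mathcal I_\xi$ run from $k_o$ to $\alpha$. They bound a thin lens around the band, in which $b\ne0$.

The unbounded ends are horizontal. By Theorem 2.1, the contours can be chosen so that everything between them and $\Sigma$ lies in $\mathcal S$. They divide $\mathbb C^+\setminus B$ into five regions, where we define a unimodular matrix $Y$.

| Region | $Y$ |
|---|---|
| outer: above $L_1\cup L_{\rm l}\cup L_2$ | $(w,\ v)$ |
| below $L_1$ | $(w,\ v+\bar a\bar b\,w)$ |
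| left half of the lens | $(w,\ -u/r)$ |
| right half of the lens | $(u,\ w/r)$ |
| inner: below $L_{\rm r}\cup L_2$ | $(u,\ v)$ |

Take the contours close enough to the curves they follow that, in the three cases of (2.5), $\bar p$ lies in the outer region, the inner region and the left half of the lens, respectively. Extend $Y$ to $\mathbb C^-$ by (3.1) and set
$$N=e^{-i\varphi\sigma_3}\,Y\,e^{-iht\sigma_3}F^{-\sigma_3}. \tag{5.1}$$
Since $F\bar F=1$, the matrix $N$ also satisfies (3.1). By (J3), $N\to I$ as $k\to i\infty$, and
$$q=-2ie^{2i\varphi}\lim_{k\to i\infty}kN_{12}. \tag{5.2}$$

**Jumps.** From $w=u+rv$, the jumps of $Y$ on $L_1$, on $L_2$, on $L_{\rm l}\cup L_{\rm r}$ and on the upper half of the band are, in that order,
$$\begin{pmatrix}1&-\bar a\bar b\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\r&1\end{pmatrix},\qquad\begin{pmatrix}1&1/r\\0&1\end{pmatrix},\qquad\begin{pmatrix}0&-1/r\\r&0\end{pmatrix}. \tag{5.3}$$
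On $B$ and on $(k_o,\infty)$, the boundary values of $Y$ are those of $\Phi_-$, so the jumps are $V_B$ and $I$. On $(-\infty,k_o)$, (J1) gives $Y_+=\Phi_+\bar a^{-\sigma_3}$ and $Y_-=\Phi_+a^{\sigma_3}$, so the jump is $(1+|r|^2)^{\sigma_3}$.

By construction, $F_+/F_-=1+|r|^2$ on $(-\infty,k_o)$, $F_+F_-=1$ on $B$, and $F_+F_-=re^{-i\omega}$ on the upper half of the band. With (4.2), this shows that $N$ has no jump on $\mathbb R$ and has the constant jumps
$$V_B\ \text{ on }B,\qquad V_{\widetilde B}=\begin{pmatrix}0&-e^{i\chi}\\e^{-i\chi}&0\end{pmatrix}\ \text{ on }\widetilde B. \tag{5.4}$$
In the triangular matrices of (5.3), upper entries acquire the factor $F^2e^{2iht}$ and lower entries its reciprocal. By the signs of $\operatorname{Im}h$, these jumps of $N$ are $I+O(e^{-c_0t(1+|k|)})$, with $c_0>0$, away from $k_o,\alpha,\bar\alpha$.

The functions $F^{\pm1}$ are bounded; at $k_o$ this follows from (5.7) below. Hence, for fixed $t$, $N$ is $O(|k\mp i|^{-1/4})$ at $\pm i$ and is bounded away from $\pm i,p,\bar p$.

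**Poles.** We say that a matrix $N$ satisfies condition $(\mathrm P_\rho)$ if

- $N\operatorname{diag}(1,k-p)$ is analytic at $p$, and its value there annihilates $(-\rho,1)^T$;
- $N\operatorname{diag}(k-\bar p,1)$ is analytic at $\bar p$, and its value there annihilates $(1,\bar\rho)^T$.

For $\rho=\infty$ the two vectors are $(1,0)^T$ and $(0,1)^T$. For finite $\rho$ the conditions read $\operatorname{Res}_pN_2=\rho N_1(p)$ and $\operatorname{Res}_{\bar p}N_1=-\bar\rho N_2(\bar p)$.

*The matrix (5.1) satisfies $(\mathrm P_\rho)$ with $\rho=\epsilon_\xi\rho_p$.* By symmetry it suffices to check this at $\bar p$. In the outer region it follows from (J2) and (2.2). In the other two cases, use $u=(\Phi_{+1}+bv)/\bar a$ and $b(\bar p)=(1-\bar\epsilon)\bar C_p$ to obtain
$$\operatorname{Res}_{\bar p}u=\bar\epsilon\operatorname{Res}_{\bar p}w,\qquad (-u/r)(\bar p)=\frac{\bar\epsilon}{\bar\epsilon-1}\,v(\bar p). \tag{5.5}$$
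The first identity gives the factor $\epsilon$ in the inner region. The second gives $1-1/\epsilon$ in the lens, where $\epsilon\ne1$ by admissibility.

### 5.2. The dominant problem

**Lemma 5.1.** *The matrix $W$ is the unique function analytic off the cuts with jumps (5.4), with $W(\infty)=I$, and with at most inverse fourth-root singularities at the endpoints. It is unimodular and satisfies (3.1). Away from the endpoints it is bounded uniformly in $\chi\in\mathbb R$.*

*Proof.* On the cuts $\eta_+=i\eta_-$, which gives the jump when $\xi<v_o$. For $\xi>v_o$, the classical periods are $\oint_\beta ds/\gamma=4iK/|\alpha+i|$ and $\nu(\alpha)=-\tau/2$. So, modulo $1$, $\nu_++\nu_-$ equals $0$ on $B$ and $-\tau$ on $\widetilde B$. The jumps now follow from
$$H(z+1)=H(z),\qquad H(z-\tau)=iq_-e^{-i\chi}H(z).$$

On the Riemann surface of $\gamma$, the function $\eta^2$ has degree two and vanishes at $i$ and $\alpha$. It equals $1$ at $\infty$ on the first sheet and at one other point. By Abel's theorem, $\nu+\nu_\infty\equiv\tau/2$ at that point. This is the only zero of $\vartheta(\nu+\nu_\infty)$, and it is cancelled by $\eta-\eta^{-1}$. Exchanging sheets shows that the zero of $\vartheta(\nu-\nu_\infty)$ is cancelled by $\eta+\eta^{-1}$. So $W$ has no poles.

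The bound is uniform because $\vartheta$ is periodic and nonzero on $\mathbb R$. Liouville's theorem gives $\det W=1$ and uniqueness, and uniqueness gives (3.1). ∎

The next lemma replaces the case analysis.

**Lemma 5.2.** *For every $\rho\in\mathbb C\cup\{\infty\}$ there is a unimodular matrix*
$$\mathcal R=I+\frac{R_1}{k-p}+\frac{R_2}{k-\bar p}$$
*such that $\mathcal RW$ satisfies $(\mathrm P_\rho)$ and $-2i(R_1+R_2)_{12}=Q_s(\chi,\rho)$. The matrices $R_1,R_2$ are bounded uniformly in $(\chi,\rho)$. Moreover, uniformly in $\chi$,*
$$Q_s(\chi,\rho)=O(|\rho|),\qquad Q_s(\chi,\rho)=Q_s(\chi,\infty)+O(1/|\rho|). \tag{5.6}$$

*Proof.* Let $y_1=W_1(p)$ and $y_2=W_2(\bar p)$. For unknown vectors $x_1,x_2$, set
$$R_1z=x_1\det(y_1,z),\qquad R_2z=x_2\det(z,y_2).$$
Then the first column of $\mathcal RW$ is regular at $p$ and has residue $x_2$ at $\bar p$. The second is regular at $\bar p$ and has residue $x_1$ at $p$. By (3.1), $\det(y_1,y_2)=|y_1|^2$ and $\det(W_2'(\bar p),y_2)=\bar{\mathcal A}$. Hence
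$$(\mathcal RW)_1(p)=y_1-\mathcal Ax_1-\mathcal Bx_2,\qquad(\mathcal RW)_2(\bar p)=y_2+\mathcal Bx_1+\bar{\mathcal A}x_2.$$
For finite $\rho$, condition $(\mathrm P_\rho)$ becomes
$$(1+\mathcal A\rho)x_1+\mathcal B\rho\,x_2=\rho y_1,\qquad \mathcal B\bar\rho\,x_1+(1+\bar{\mathcal A}\bar\rho)x_2=-\bar\rho y_2.$$
Since $\mathcal B$ is imaginary, the determinant is $\mathcal D=|1+\mathcal A\rho|^2+|\mathcal B\rho|^2$, and
$$\mathcal Dx_1=\rho(1+\bar{\mathcal A}\bar\rho)y_1+\mathcal B|\rho|^2y_2,\qquad \mathcal Dx_2=-\bar\rho(1+\mathcal A\rho)y_2-\mathcal B|\rho|^2y_1.$$
Inserting this in $(R_1+R_2)_{12}=(x_1)_1W_{11}(p)-(x_2)_1W_{12}(\bar p)$ gives (2.4).

By Lemma 5.1, $y_1,y_2,\mathcal A,\mathcal B$ are bounded. Since $\det W=1$, $|\mathcal B|$ is also bounded below. Considering $|\mathcal A\rho|\le\frac12$ and $|\mathcal A\rho|>\frac12$ separately gives $\mathcal D\ge c_0(1+|\rho|^2)$. This proves the bounds and (5.6), and the case $\rho=\infty$ follows by taking the limit. Finally, $(\mathrm P_\rho)$ makes $\det\mathcal R=\det(\mathcal RW)$ regular at $p$ and $\bar p$, so $\det\mathcal R=1$. ∎

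### 5.3. The local approximations

Fix small disks around $k_o,\alpha,\bar\alpha$, disjoint from one another and from $B\cup\{p,\bar p\}$. Outside them put $\mathcal P=W$. Inside them we use the matrices $A$ and $Z$ of the Appendix, and we choose the contours so that they map to the rays of those models.

**The disks at $\alpha$ and $\bar\alpha$.** Define a conformal coordinate by $\frac23\zeta^{3/2}=it(h-\Omega/2)$, with $\zeta>0$ on $L_2$ and $\zeta<0$ on the band. By (5.3), $Yr^{-\sigma_3/2}$ has exactly the jumps of $A$. Put
$$\mathcal P=WC^{-1}A_\infty(\zeta)^{-1}A(\zeta)e^{-\frac23\zeta^{3/2}\sigma_3}C,\qquad C=(r^{1/2}F^{-1}e^{-i\Omega t/2})^{\sigma_3}.$$
The factor $WC^{-1}A_\infty^{-1}$ has no jump and is $O(|k-\alpha|^{-1/2})$, so it is analytic. Hence $\mathcal P$ has the same jumps as $N$, and $\mathcal PW^{-1}=I+O(1/t)$ on the circle. At $\bar\alpha$ use (3.1).

**The disk at $k_o$.** First we undo the jump on the band; compare [ZGXJ, §4.5.2]. To the left of the band, or in the whole disk if $\xi<v_o$, let $\hat N,\hat W,\hat h,\hat F$ equal $N,W,h,F$. To the right put
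$$\hat N=NV_{\widetilde B},\qquad\hat W=WV_{\widetilde B},\qquad\hat h=\Omega-h,$$
with $\hat F=re^{-i\omega}/F$ above $\mathbb R$ and $\hat F=e^{-i\omega}/(\bar rF)$ below. Then $\hat W$ and $\hat h$ are analytic in the disk, $\hat h'(k_o)=0$ and $\hat h''(k_o)<0$. Define $\zeta$ by $\zeta^2=4t(\hat h(k_o)-\hat h)$ and $\zeta'(k_o)>0$.

Let $L_1$ and $L_{\rm l}$ coincide in the disk. In the upper half-disk, $\hat N$ then jumps on only two rays, which we orient from left to right. On $\arg\zeta=\pi/4$ the jump is lower triangular with entry $s_1\hat F^{-2}e^{-2i\hat ht}$. On $\arg\zeta=3\pi/4$ it is upper triangular with entry $s_2\hat F^2e^{2i\hat ht}$. By (5.3),
$$(s_1,s_2)=(r,\,-\bar a\bar b)\quad(\xi<v_o),\qquad(s_1,s_2)=(-r,\,-\bar a\bar b-1/r)\quad(\xi>v_o).$$

The function $\ln\hat F$ jumps only on $\mathbb R$. Its jump is $\ln(1+|r|^2)$ to the left of $k_o$ and $\ln j$ to the right, where $j=1$ for $\xi<v_o$ and $j=|r|^2$ for $\xi>v_o$. It is $O(\ln^2|k-k_o|)$, so it differs from the local Cauchy integral of this jump by an analytic function. Using also the symmetry of $\hat F$, we obtain in the upper half-disk
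$$\hat F^2=j(k_o)\,e^{i\phi_0}(k-k_o)^{2i\kappa}\big(1+O(|k-k_o|^{1/2})\big),\qquad e^{-2\pi\kappa}=\frac{1+|r(k_o)|^2}{j(k_o)}, \tag{5.7}$$
with $\phi_0$ real.

So the lower entry is, to leading order, $\varrho\zeta^{-2i\kappa}e^{i\zeta^2/2}$, where $|\varrho|=|r(k_o)|/j(k_o)$. On $\mathbb R$ we have $-\bar a\bar b=\bar r/(1+|r|^2)$. In both ranges of $\xi$ it follows that
$$1+|\varrho|^2=e^{-2\pi\kappa},\qquad s_1(k_o)s_2(k_o)=\frac{|\varrho|^2}{1+|\varrho|^2}.$$
(If $r(k_o)=0$, both $s_j(k_o)$ vanish.) Therefore the jumps of $\hat N$ are those of $Z(\zeta;\varrho)$, up to
$$O\big(|k-k_o|^{1/2}e^{-c_0t|k-k_o|^2}\big). \tag{5.8}$$
Put $\mathcal P=\hat WZ$, multiplied on the right by $V_{\widetilde B}^{-1}$ to the right of the band. On the circle, $\mathcal PW^{-1}=I+O(t^{-1/2})$.

### 5.4. The error problem

Take $\mathcal R$ from Lemma 5.2 with $\rho=\epsilon_\xi\rho_p$, and let
$$\mathcal E=N(\mathcal R\mathcal P)^{-1}.$$
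This matrix has no pole at $\bar p$. Indeed, $(k-\bar p)\mathcal E=U\operatorname{adj}U_0$, where $U$ and $U_0$ are $N$ and $\mathcal RW$ multiplied by $\operatorname{diag}(k-\bar p,1)$. Since $\det U_0=k-\bar p$, the kernel of $U_0(\bar p)$ is a line. This line contains the range of $\operatorname{adj}U_0(\bar p)$, and $U(\bar p)$ annihilates it by $(\mathrm P_\rho)$. The same argument applies at $p$.

The matrix $\mathcal E$ has no jump on the cuts. Its singularities at $\pm i$ are $O(|k\mp i|^{-1/2})$, hence removable. So $\mathcal E$ is bounded for fixed $t$, and it jumps only on the three circles and on the contours $L$ and their mirror images.

On these fixed contours, $\mathcal R^{\pm1}$ are bounded uniformly in $t$, whatever the size of $\rho$. By (5.8) and the other estimates above, the jump $V$ of $\mathcal E$ satisfies
$$\|V-I\|_{L^\infty}=O(t^{-1/4}),\qquad\|V-I\|_{L^1}+\|V-I\|_{L^2}=O(t^{-1/2}).$$
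By the Plemelj formula and Liouville's theorem,
$$\mathcal E(k)=I+\frac1{2\pi i}\int\frac{\mathcal E_-(s)(V(s)-I)}{s-k}\,ds.$$
The Cauchy operator is bounded on $L^2$, so
$$\|\mathcal E_--I\|_{L^2}\le C\|V-I\|_{L^2}+C\|V-I\|_{L^\infty}\|\mathcal E_--I\|_{L^2}.$$
Hence $\|\mathcal E_--I\|_{L^2}=O(t^{-1/2})$, and $\lim_{k\to i\infty}k\mathcal E_{12}=O(t^{-1/2})$. For large $k$ we have $N=\mathcal E\mathcal RW$, and (5.2) becomes (2.6). ∎

## 6. The Four Regimes: Proof of Theorems 2.3 and 2.4

### 6.1. The shift produced by the soliton

**Lemma 6.1.** *We have $Q(\chi)+Q_s(\chi,\infty)=e^{2i\widetilde g_\infty}Q(\chi-\widetilde\omega)$. For $\xi<v_o$, formula (2.7) holds.*

*Proof.* For $\rho=\infty$, the first column of $\mathcal RW$ vanishes at $p$ and the second at $\bar p$. So
$$e^{-i\widetilde g_\infty\sigma_3}\,\mathcal RW\,(ne^{i\widetilde g})^{\sigma_3}$$
has no poles and tends to $I$. The product of the boundary values of $ne^{i\widetilde g}$ is $1$ on $B$ and $e^{i\widetilde\omega}$ on $\widetilde B$. By Lemma 5.1, the displayed matrix is $W$ with $\chi$ replaced by $\chi-\widetilde\omega$. Comparing $12$-entries at infinity proves the identity.

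For $\xi<v_o$, put $z=k+\lambda$ and $z_p=p+\lambda(p)$. Since $z_+z_-=-1$ on $B$, the function
$$\frac{(z-\bar z_p)(1+z_pz)}{(z-z_p)(1+\bar z_pz)}$$
has the same zero, pole and product of boundary values as $ne^{i\widetilde g}$. If $T$ is the quotient of the two, then $T+1/T$ is entire and bounded. So $T$ is constant, and $T=\pm1$. Letting $k\to\infty$ gives $e^{2i\widetilde g_\infty}=(z_p/\bar z_p)^2$. ∎

*Proof of Theorems 2.3 and 2.4.* By (2.2), $|\rho_p|$ is a positive constant times $e^{2t\operatorname{Im}h(\bar p)}$. Apply (5.6) and Lemma 6.1 to (2.6).

- If $\bar p\in\mathcal T_\xi$, or if $\epsilon_\xi=0$, the leading term is $q_{\rm bg}$.
- If $\bar p\in\mathcal L_\xi\cup\mathcal I_\xi$ and $\epsilon_\xi\neq0$, or if $\epsilon_\xi=\infty$, it is $\widetilde q_{\rm bg}$.
- Otherwise $\operatorname{Im}h(\bar p)=0$, and (2.6) is the stated soliton or wake formula.

Theorem 2.1 says which case occurs for each $\xi$. Lemma 3.1 gives $\epsilon=0$ under (1.2). ∎

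### 6.2. Comparison with the original statements

**The factor $\epsilon_\xi$.** In the mixed regimes, the deformations in [BLM, §6] multiply by matrices containing $r$ in a region that contains its pole $\bar p$, and the residue of $r$ is not taken into account. Likewise, at $\xi=v_w$ the diagonal entries of the jump around $\bar p$ are dropped when that jump is converted to a residue condition. These two contributions are given by (5.5).

That an analytic reflection coefficient can absorb the poles is a familiar fact for rapidly decaying data; compare [BiM]. Here it changes the result. For $p\in D_3$ and $v_s<\xi<v_o$, data satisfying (1.2) give the unshifted plane wave, whereas [BLM, Theorem 2.4(iii)] asserts an extra factor $e^{4i\arg[p+\lambda(p)]}\neq1$.

This does not conflict with the simulations in [BLM18, BLM]. Their initial data contain a soliton with tails of order $e^{-2|\operatorname{Im}\lambda(p)||x|}$, and such tails violate (1.2) when $p\in\mathcal S$.

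**The shifts for $\xi>v_o$.** In [BLM, §4.4], $r$ is removed from the jump on the band by $g$, and it then appears a second time in the definition of $\widetilde g$. Only $\ln n$ belongs there.

To see that $\widetilde g_\infty$ is not given by (2.7), let $p\to\infty$. On the cuts,
$$2i\ln n=4\arg p+4k\operatorname{Im}p/|p|^2+O(|p|^{-2}).$$
Also $g[2k]=k-P$, and $P=k+G_\infty'(\xi)+o(1)$ by Lemma 4.1. Hence, modulo $\pi$,
$$\widetilde g_\infty-2\arg[p+\lambda(p)]=-2G_\infty'(\xi)\operatorname{Im}p/|p|^2+O(|p|^{-2}).$$
Expanding (4.1) at infinity gives $G_\infty=\mu G_\infty'-\alpha_{\rm im}^2$. Since $\alpha_{\rm im}$ is not constant, $G_\infty'\not\equiv0$.

**The sign of $\Omega$.** By (4.2), $h/\gamma+2$ is the Cauchy integral of $\Omega/\gamma_+$ over $\widetilde B$. Comparing coefficients of $1/k$, with $\int_{\widetilde B}ds/\gamma_+=2iK/|\alpha+i|$, gives
$$\Omega=-\frac{\pi|\alpha+i|}{K(m)}(\xi-2\alpha_{\rm re}).$$
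As a check, this tends to $2\theta(v_o,-1/\sqrt2)=6\sqrt3$ as $\xi\to v_o$.

## 7. Conclusions

The four regimes are cases of the single formula (2.6). The eigenvalue enters only through the point $\epsilon_\xi\rho_p$ of the Riemann sphere. The value $0$ gives the unshifted background, the value $\infty$ gives the shifted background, and the other values give a soliton or a wake. In the mixed regimes, these localized terms occur only when $C_p\ne\bar b(p)$, which requires slower decay than (1.2).

As in [BLM], the results concern fixed rays. Nothing is claimed for $\xi=v_o$, for $\xi=0$, or for rays on which $b$ vanishes on the band.

## Appendix: The Two Local Models

All rays are oriented from left to right, and all powers are principal.

**The Airy model** ([DKMVZ], conjugated by $\sigma_1$). There is a unimodular matrix $A(\zeta)$, bounded near $0$ and analytic off four rays, with jumps
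$$\begin{pmatrix}1&0\\1&1\end{pmatrix}\ (\arg\zeta=0),\qquad\begin{pmatrix}1&1\\0&1\end{pmatrix}\ (\arg\zeta=\pm\tfrac{2\pi}3),\qquad\begin{pmatrix}0&-1\\1&0\end{pmatrix}\ (\arg\zeta=\pi).$$
As $\zeta\to\infty$,
$$A(\zeta)e^{-\frac23\zeta^{3/2}\sigma_3}=A_\infty(\zeta)\big(I+O(\zeta^{-3/2})\big),\qquad A_\infty=\frac{\zeta^{\sigma_3/4}}{\sqrt2}\begin{pmatrix}1&i\\i&1\end{pmatrix}.$$

**The parabolic cylinder model** ([I, DZ]; see [BJM] for the focusing case). Let $\varrho\in\mathbb C$ and $e^{-2\pi\kappa}=1+|\varrho|^2$. There is a bounded unimodular matrix $Z(\zeta;\varrho)=I+O(1/\zeta)$, analytic off the rays $\arg\zeta=\pm\pi/4,\pm3\pi/4$, with jumps
$$\begin{pmatrix}1&0\\ \varrho\zeta^{-2i\kappa}e^{i\zeta^2/2}&1\end{pmatrix}\ (\arg\zeta=\tfrac\pi4),\qquad\begin{pmatrix}1&\frac{\bar\varrho}{1+|\varrho|^2}\zeta^{2i\kappa}e^{-i\zeta^2/2}\\0&1\end{pmatrix}\ (\arg\zeta=\tfrac{3\pi}4).$$
On the lower rays, the jump at $\zeta$ is the conjugate transpose of the jump at $\bar\zeta$. The bounds depend only on $|\varrho|$, because changing $\arg\varrho$ conjugates $Z$ by a diagonal unitary matrix.
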